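# Sharp Delsarte bounds for quantum association schemes and the existence of quantum Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misawa proved conic bounds for codes and designs in quantum association schemes. In one quantum Johnson scheme he found the minimum effective size of a design to be 20, while his bound gives 40/3. We strengthen his bounds, for every scheme, to a hierarchy that converges to the true optimum. We then prove that its first level is attained in quantum Johnson schemes of every block size and strength, whenever the number of points is large and satisfies the classical divisibility conditions. This holds for all irreducible stabilizer representations, with boundedly many exceptions for which we give an exact criterion. For the standard representation on $v$ points, the new bound exceeds the old one by a factor of order at least $v/\log v$.

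## 1. Background and results

### 1.1 Setting

We follow Gromada [G] and Misawa [M]. Let $A=\bigoplus_\alpha M_{n_\alpha}(\mathbb C)$, with trace $h(x)=\sum_\alpha n_\alpha\operatorname{Tr}x_\alpha$ and inner product $\langle x,y\rangle=h(x^*y)$. Put $N=\dim A$ and $n_A=\max n_\alpha$.

The space $\operatorname{End}(A)$ has two products. Composition has unit $I$ and involution $\dagger$. The Schur product $w\bullet w'=\mathsf m(w\otimes w')\mathsf m^\dagger$, where $\mathsf m$ is multiplication in $A$, has unit $J=h(\cdot)1$ and involution $w^*(x)=w(x^*)^*$.

A *quantum association scheme* (QAS) is a subspace $W\ni I,J$, closed under these operations, in which $I$ is a minimal $\bullet$-projection. Its simple ideals for $\bullet$ are $V_a$, with units $z_a$. Its simple ideals for composition are $U_i$, with units $e_i$. They are indexed so that $I\in V_0$ and $E_0=J/N\in U_0$.

Fix index sets $\Delta\ni0$ and $T\not\ni0$. A nonzero positive $\chi\in A$ has effective size $\operatorname{esize}(\chi)=h(\chi)^2/h(\chi^2)$. It is

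- a *code* if $\langle\chi,w\chi\rangle=0$ for all $w\in V_a$ with $a\notin\Delta$;
- a *design* if it is orthogonal to $L=\sum_{i\in T}\operatorname{im}e_i$.

Write $\mathrm{code}$ for the largest effective size of a code, and $\mathrm{des}$ for the smallest effective size of a design.

Let $K_i^+$ be the cone of positive operators in $U_i$. Let $R_a^+$ consist of the $w=w^*\in V_a$ with $\langle x,wx\rangle\ge0$ for all $x\ge0$. Misawa's programs optimize $\Phi(J)/\Phi(I)$ over linear functionals on $W$ satisfying
$$
\Phi(I)>0,\qquad \Phi(w^*)=\Phi(w^\dagger)=\overline{\Phi(w)},\qquad \Phi\ge0\text{ on every }R_a^+\text{ and }K_i^+. \tag{1}
$$
The supremum over functionals vanishing on the $V_a$ with $a\notin\Delta$ is $\mathrm{Dels}_{\rm code}$. The infimum over functionals vanishing on the $U_i$ with $i\in T$ is $\mathrm{Dels}_{\rm des}$.

**Quantum Johnson schemes.** Let $1\le t\le k<v$ and $H=S_k\times S_{v-k}$. Let $\tau=S^\mu\boxtimes S^\nu$ be an irreducible unitary representation of $H$ on a space $V$ of dimension $d$. The induced representation is a sum $\bigoplus_BV_B$ over the $k$-subsets $B\subseteq[v]$, with $V_{[k]}=V$. The scheme is
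$$
W=\operatorname{End}_{S_v}(A),\qquad A=\bigoplus_B\operatorname{End}(V_B).
$$
Here $h=d\operatorname{Tr}$ and $A^{S_v}=\mathbb C1$.

Let $K_C$ be the pointwise stabilizer of $C\subseteq[v]$. Designs of *strength $t$* correspond to the choice $\mathbb C1\oplus L=\sum_{|C|=t}A^{K_C}$ [M, Theorem 7.3 and its proof]. Thus a positive $\chi$ with $\operatorname{Tr}\chi=1$ is a design exactly when
$$
\operatorname{Tr}(X\chi)=\frac{\operatorname{Tr}X}{d\binom vk}\qquad(X\in A^{K_C},\ |C|=t). \tag{2}
$$
Its effective size is $d/\operatorname{Tr}\chi^2$.

Put $b=\binom vt/\binom kt$, the number of blocks of a Steiner system $S(t,k,v)$. Such a system can exist only if $v$ is *admissible*, meaning that $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$.

We call a design a **quantum Steiner system** if its components are rank-one projections on the blocks of an $S(t,k,v)$ and zero elsewhere.

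### 1.2 Previous results

Misawa proved $\mathrm{code}\le\mathrm{Dels}_{\rm code}$ and $\mathrm{des}\ge\mathrm{Dels}_{\rm des}$ [M, Theorem 3.11]. For $(v,k,t)=(5,2,2)$ and $\tau=\mathbf1\boxtimes S^{(2,1)}$, he showed that $\mathrm{des}=20$, that central designs have effective size 40, and that $\mathrm{Dels}_{\rm des}=40/3$ [M, Theorems 8.3 and 8.6].

I know of no stronger bound for general QAS, and of no other computed minimum in a quantum Johnson scheme with $d>1$. For $d=1$, Keevash [K1] proved that Steiner systems exist for all large admissible $v$.

### 1.3 New results

Section 2 defines bounds $\mathrm{Des}_\ell$ and $\mathrm{Code}_\ell$ for $\ell\ge2$.

**Theorem 1.** In every QAS,
$$
\mathrm{Dels}_{\rm des}\le \mathrm{Des}_2\le \mathrm{Des}_3\le\cdots\le\mathrm{des},
\qquad
\mathrm{des}-\mathrm{Des}_\ell\le\frac{n_A+1}{\ell-1}\,\mathrm{Des}_\ell^{\,2}.
$$
If a code exists, then
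$$
\mathrm{Dels}_{\rm code}\ge\mathrm{Code}_2\ge\mathrm{Code}_3\ge\cdots\ge\mathrm{code},
$$
and $\mathrm{code}=\lfloor\mathrm{Code}_\ell\rfloor$ for all large $\ell$.

The main result concerns designs of strength $t$ in quantum Johnson schemes.

**Theorem 2.**

(a) We always have $\mathrm{des}\ge\mathrm{Des}_2\ge db$. The designs of effective size $db$ are exactly the positive multiples of quantum Steiner systems. Every central design has effective size at least $d^2b$.

(b) There are constants $v_0,c$, depending only on $k$, such that for all $v\ge v_0$ and all $\tau$ with $\dim S^\nu>1$,
$$
\boxed{\ \mathrm{des}=d\binom vt\Big/\binom kt\quad\Longleftrightarrow\quad v\text{ is admissible}.\ }
$$
For all these $v$ and $\tau$, admissible or not, $db\le\mathrm{Des}_2\le\mathrm{des}\le(1+c/v)\,db$.

(c) Suppose $\dim S^\nu=1$. Then $\mathrm{des}=db$ if and only if an $S(t,k,v)$ exists and some unit vector $u\in S^\mu$ has the following property: for every $t$-set $C\subseteq[k]$, the average of $uu^*$ over $\operatorname{Sym}([k]\setminus C)$ is scalar.

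For admissible $v$ in (b), noncentral projections therefore beat the best central designs by exactly the factor $d$. The vector condition in (c) does not involve $v$. It fails when $d>1$ and $t\ge k-1$, so the hypothesis on $\nu$ in (b) cannot be dropped.

**Theorem 3.** Fix $k,t$ and let $\tau=\mathbf1\boxtimes S^{(v-k-1,1)}$. Then $\mathrm{Dels}_{\rm des}=O(v^t\log v)$, whereas $\mathrm{Des}_2=\Theta(v^{t+1})$.

In the family containing Misawa's example, $v$ need not be large.

**Theorem 4.** Let $k=t=2$.

(a) If $v$ is a prime power or $v=6$, then for every irreducible $\tau$ the identity of $A$ is a sum of $d$ mutually orthogonal quantum Steiner systems.

(b) For $\tau=\mathbf1\boxtimes S^{(v-3,1)}$ and every $v\ge5$, we have $\mathrm{des}=\mathrm{Des}_2=(v-3)\binom v2$.

**Methods and credit.** The new constraint at level two is positivity of $\chi\otimes\chi$ in $A\otimes A$, which also underlies Rains's shadow inequalities [R]. The higher levels use the established method of symmetric extensions [DPS, BBFS]; see [ZKSP, JWX] for recent de Finetti theorems. Complete hierarchies were already known for graph independence numbers [dKP] and for quantum error-correcting codes [ANH]. Theorem 1 adapts the method to arbitrary QAS, with an error term that involves $n_A$ rather than $\dim A$.

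Theorem 2(b) combines two constructions. For small representations we build ordered designs with a prescribed $S_k$-symmetry, using Keevash's decomposition theorem [K2, K3]. For large representations we use a convexity argument from [KLV, LP].

## 2. The hierarchy

If $w(z)=\sum_jx_jh(y_jz)$, put $\widehat w=\sum_jx_j\otimes y_j$. This defines a linear bijection $\operatorname{End}(A)\to A\otimes A$. We have
$$
\widehat J=1\otimes1,\qquad \widehat I=\sum_s\xi_s\otimes\xi_s=\sum_\alpha F_\alpha/n_\alpha, \tag{3}
$$
where $(\xi_s)$ is a self-adjoint orthonormal basis of $A$ and $F_\alpha\in M_{n_\alpha}\otimes M_{n_\alpha}$ is the flip.

If $\widehat w=x\otimes y$ and $\widehat{w'}=x'\otimes y'$, the definitions give
$$
\widehat{w\bullet w'}=xx'\otimes y'y,\qquad
\widehat{w^*}=x^*\otimes y^*,\qquad
\widehat{w^\dagger}=y^*\otimes x^*. \tag{4}
$$
So $(\operatorname{End}(A),\bullet,*)\cong A\otimes A^{\rm op}$. For $x,y\ge0$, the functional $w\mapsto\langle x,wy\rangle$ is a tensor product of positive functionals on this algebra, and hence is positive. In particular,
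$$
\langle x,z_ay\rangle\ge0\qquad(x,y\ge0). \tag{5}
$$
A positive functional vanishing on $z_a$ vanishes on $V_a$. Thus $\chi$ is a code if and only if $\langle\chi,z_a\chi\rangle=0$ for all $a\notin\Delta$.

For a state $\omega$ on $A^{\otimes\ell}$, write $\omega[w]=\omega(\widehat w\otimes1^{\otimes(\ell-2)})$. Let $\Omega_\ell$ be the compact set of permutation-invariant states with $\omega[\cdot]\ge0$ on every $R_a^+$ and $K_i^+$. These states satisfy $\omega[J]=1$ and $\omega[I]\ge\omega[E_0]=1/N$. Define
$$
\begin{aligned}
\mathrm{Des}_\ell&=\min\{1/\omega[I]:\ \omega\in\Omega_\ell,\ \ \omega(L\otimes A^{\otimes(\ell-1)})=0\},\\
\mathrm{Code}_\ell&=\max\{1/\omega[I]:\ \omega\in\Omega_\ell,\ \ \omega[V_a]=0\text{ for }a\notin\Delta\}.
\end{aligned}
$$

Replacing $R_a^+$ by $\{w^*\bullet w:w\in V_a\}$ makes each level a semidefinite program with objective $\omega[I]$. All our results hold for that version too, except the first inequality in each chain of Theorem 1.

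### Proof of Theorem 1

**The two chains.** By (4) and permutation invariance, $\Phi=\omega[\cdot]$ satisfies (1). If $w\in U_i$ with $i\in T$, then $\widehat w\in L\otimes A$. So a feasible state gives a feasible functional for the corresponding program of Misawa, with the same objective value. Restricting a state to fewer factors proves monotonicity.

If $\chi$ is a code or design with $h(\chi)=1$, the state $\omega=h(\chi\,\cdot)^{\otimes\ell}$ has $\omega[w]=\langle\chi,w\chi\rangle$. It is feasible, with objective $\operatorname{esize}(\chi)$.

**The rate for designs.** Let $\omega$ be optimal and put $\beta=\omega[I]$. Measure each factor with the operator-valued probability measure $d\mathsf M=n_\alpha uu^*\,du$. Its outcomes are pairs $(\alpha,u)$, and $du$ is the uniform probability measure on unit vectors in $\mathbb C^{n_\alpha}$. To each outcome attach the usual linear estimator (see [HKP])
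$$
f=\frac{(n_\alpha+1)uu^*-1_\alpha}{n_\alpha}.
$$
Then $h(f)=1$ and $\|f\|^2=n_\alpha+1-1/n_\alpha\le n_A+1$. The identity
$$
\int uu^*\otimes uu^*\,du=\frac{1+F_\alpha}{n_\alpha(n_\alpha+1)}
$$
gives $\int d\mathsf M\otimes f=\widehat I$. Equivalently,
$$
\int h(fx)\,d\mathsf M=x\qquad(x\in A). \tag{6}
$$
Let $f_1,\dots,f_\ell$ be the estimators from the $\ell$ factors. By (3) and (6), $\mathbb E\langle f_i,f_j\rangle=\beta$ for $i\ne j$.

Let $\chi$ be the conditional expectation of $f_1$ given outcomes $2,\dots,\ell$. For every event $E$ determined by those outcomes, (6) gives
$$
\mathbb E[\mathbf1_E\,h(\chi x)]=\omega\bigl(x\otimes\mathsf M^{\otimes(\ell-1)}(E)\bigr).
$$
This is nonnegative for $x\ge0$ and zero for $x\in L$. Hence $\chi$ is almost surely a design with $h(\chi)=1$, and so $\|\chi\|^2\le1/\mathrm{des}$.

Let $\bar f$ be the mean of $f_2,\dots,f_\ell$. Then $\beta=\mathbb E\langle\chi,\bar f\rangle$, and Cauchy–Schwarz gives
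$$
\beta^2\le\frac{\mathbb E\|\bar f\|^2}{\mathrm{des}}
\le\frac1{\mathrm{des}}\Bigl(\beta+\frac{n_A+1}{\ell-1}\Bigr).
$$
Since $\beta=1/\mathrm{Des}_\ell$, this is the stated estimate.

**Finite convergence for codes.** Let $p$ be the support projection of a code $\chi$. Since $\varepsilon p\le\chi$ for some $\varepsilon>0$, (5) shows that $p$ is a code. Cauchy–Schwarz gives $\operatorname{esize}(\chi)\le h(p)=\operatorname{esize}(p)$. Thus $\mathrm{code}$ is an integer.

Take optimal states $\omega_\ell$ and a subsequence along which every marginal converges. The limit is a permutation-invariant state on $A^{\otimes\infty}$. By Størmer's theorem [S], it is a mixture $\int h(\chi\,\cdot)^{\otimes\infty}\,d\sigma(\chi)$ over positive $\chi$ with $h(\chi)=1$.

For $a\notin\Delta$ we have $\int\langle\chi,z_a\chi\rangle\,d\sigma=0$. By (5), almost every $\chi$ is a code. Therefore
$$
\lim_\ell 1/\mathrm{Code}_\ell=\int h(\chi^2)\,d\sigma\ge1/\mathrm{code}.
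$$
So $\mathrm{Code}_\ell$ decreases to the integer $\mathrm{code}$. ∎

For the schemes on $M_n(\mathbb C)$ in [M, Proposition 5.13], the old design bound is $n/\lceil n/(t+1)\rceil$ and the minimum is $n$. Here (3) gives $\omega[I]\le1/n$, so $\mathrm{Des}_2=n$ is exact.

## 3. Proof of Theorem 2(a)

From now on $W$ is a quantum Johnson scheme. Let $1_B$ be the identity of the $B$-component. For $|C|=t$, put $X_C=\sum_{B\supseteq C}1_B$. This element is $K_C$-invariant and $h(X_C)=N/b$, so $X_C-b^{-1}1\in L$.

Choose a $t$-subset $C(B)$ of each $B$. Then
$$
F_B\le1_B\otimes1_B\le X_{C(B)}\otimes1_B.
$$
Every feasible state at level two therefore satisfies
$$
\omega[I]\le\frac1d\sum_B\omega(X_{C(B)}\otimes1_B)
=\frac1{db}\sum_B\omega(1\otimes1_B)=\frac1{db}.
$$
This proves $\mathrm{Des}_2\ge db$.

Now let $\chi$ be a design with $\operatorname{Tr}\chi=1$, and put $\rho_B=\operatorname{Tr}\chi_B$. By (2), $\sum_{B\supseteq C}\rho_B=1/b$ for every $t$-set $C$. Hence $\rho_B\le1/b$, and
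$$
\operatorname{Tr}\chi^2\le\sum_B\rho_B^2\le1/b.
$$
Equality holds throughout exactly when each $\chi_B$ has rank at most one and each $\rho_B$ is $0$ or $1/b$. This says that $b\chi$ is a quantum Steiner system.

If $\chi$ is central, then $\operatorname{Tr}\chi^2=d^{-1}\sum_B\rho_B^2\le1/(db)$, so $\operatorname{esize}(\chi)\ge d^2b$. ∎

## 4. Two constructions of designs

Let $k\le q\le v$. A random injection $\phi:[q]\to[v]$ is *$t$-wise uniform* if its restriction to every $t$-subset is a uniformly random injection.

Regard $\operatorname{End}(V)$ as the $[k]$-component of $A$. If $x\in\operatorname{End}(V)$ is fixed by $K_{[q]}$, define $\phi\cdot x=g\cdot x$, where $g\in S_v$ is any extension of $\phi$. This element lies in the component indexed by $\phi([k])$.

**Lemma 5.** If such an $x$ is positive with trace one and $\phi$ is $t$-wise uniform, then $\mathbb E[\phi\cdot x]$ is a design.

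*Proof.* Let $X\in A^{K_C}$ with $|C|=t$. The function $\phi\mapsto\operatorname{Tr}(X(\phi\cdot x))$ is constant on $K_C$-orbits of injections.

An orbit is specified by the preimages of the points $y\in C$, each a single point or empty. Its indicator is therefore a product of $t$ factors, each of the form
$$
\mathbf1[\phi(z)=y]\qquad\text{or}\qquad1-\sum_{z\in[q]}\mathbf1[\phi(z)=y].
$$
After expansion, each term involves at most $t$ values of $\phi$. So $\mathbb E\operatorname{Tr}(X(\phi\cdot x))$ is the same as for a uniformly random injection.

For a uniformly random injection, $\mathbb E[\phi\cdot x]$ is $S_v$-invariant with trace one, so it is the scalar $1/(d\binom vk)$. This proves (2). ∎

The second construction uses the space
$$
M=\sum_{C\subseteq[v],\ |C|=t}\operatorname{End}(V)^{H\cap K_C}.
$$
It is $H$-invariant, is closed under adjoints, and contains the identity. Call a unit vector $u\in V$ *balanced* if $\langle u,Xu\rangle=\operatorname{Tr}X/d$ for all $X\in M$.

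**Lemma 6.** Suppose a balanced vector exists. Let $\phi$ be $t$-wise uniform and put $\rho_B=\Pr(\phi([k])=B)$. Then there are unit vectors $u_B\in V_B$ such that $(\rho_Bu_Bu_B^*)_B$ is a design.

*Proof.* Let $u$ be balanced. Choose $g_B$ with $g_B[k]=B$, and set $u_B=g_Bu$. For $X\in A^{K_C}$, the $[k]$-component of $g_B^{-1}\cdot X$ lies in $M$. Hence $\langle u_B,X_Bu_B\rangle=\operatorname{Tr}X_B/d$.

So $(\rho_Bu_Bu_B^*)_B$ and $(\rho_B1_B/d)_B$ give the same left side in (2). The latter is a design by Lemma 5 with $x=1_{[k]}/d$. ∎

The first step of the next proof is due to Knill, Laflamme and Viola [KLV]. The superposition in the second step follows Li and Poon [LP].

**Lemma 7.** Let $m=\dim M$. If $d\ge m^4$, a balanced vector exists.

*Proof.* Choose unit vectors $x_1,\dots,x_{m^3}$ successively, with $x_i\perp\sum_{j<i}Mx_j$. This is possible because $(m^3-1)m<d$. Since $M$ is closed under adjoints, $\langle x_i,Xx_j\rangle=0$ for all $i\ne j$ and $X\in M$.

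The functionals $\psi_i(X)=\langle x_i,Xx_i\rangle$ lie in the real affine space of Hermitian unital functionals on $M$, which has dimension $m-1$. Tverberg's theorem [Tv] says that any $(r-1)m+1$ points of this space can be partitioned into $r$ sets whose convex hulls meet.

Take $r=m^2$. We obtain disjoint index sets $I_1,\dots,I_r$ and a functional $\psi$ that is a convex combination $\sum_{i\in I_s}c_i\psi_i$ for each $s$. The vectors $y_s=\sum_{i\in I_s}\sqrt{c_i}\,x_i$ satisfy
$$
\langle y_s,Xy_{s'}\rangle=\delta_{ss'}\psi(X)\qquad(X\in M).
$$
Their span $U$ has dimension $m^2$, and every unit vector of $U$ induces the functional $\psi$ on $M$.

For $g\in H$, every unit vector of $gU$ induces $\psi^g(X)=\psi(g^{-1}Xg)$. By Schur's lemma, the average of the $\psi^g$ is $\operatorname{Tr}/d$. By Carathéodory's theorem, $\operatorname{Tr}/d$ is a convex combination $\sum_{j=1}^ma_j\psi^{g_j}$.

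Choose unit vectors $u_j\in g_jU$ successively, with $u_j\perp\sum_{i<j}Mu_i$. Each choice imposes at most $m(m-1)<\dim U$ linear conditions. All cross terms then vanish, so $u=\sum_j\sqrt{a_j}\,u_j$ is balanced. ∎

## 5. Ordered designs with symmetry

Write $(x)_i=x(x-1)\cdots(x-i+1)$. We use the following special case of Keevash's theorem on coloured directed designs [K3, Definitions 7.1–7.3 and Theorem 7.4], which is deduced there from [K2].

**Theorem K.** Fix $q>t\ge2$, finitely many nonempty sets $\mathcal F_c$ of injections $[t]\to[q]$, and groups $\Lambda_c\le S_t$. Assume that:

- members of different sets $\mathcal F_c$ have different images;
- for $\theta\in\mathcal F_c$, the members of $\mathcal F_c$ with the same image as $\theta$ are exactly those in $\theta\Lambda_c$.

Fix $\kappa>0$ such that every $\lambda_c=\kappa|\mathcal F_c|$ is an integer. For $0\le i\le t$ and an injection $\theta:[i]\to[q]$, define a vector indexed by colours $c$ and injections $\pi:[i]\to[t]$:
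$$
\deg(\theta)_{c,\pi}=|\{\theta'\in\mathcal F_c:\theta'\pi=\theta\}|.
$$
Suppose $v$ is sufficiently large and, for each $i$, the vector with $(c,\pi)$-entry $\lambda_c(v-i)_{t-i}$ is an integer combination of these degree vectors. Then there are injections $\phi_s:[q]\to[v]$ such that, for each $c$, the maps $\phi_s\theta$ with $\theta\in\mathcal F_c$ cover every injection $[t]\to[v]$ exactly $\lambda_c$ times.

In the terminology of [K3], the vertex partition is trivial, the complex is complete, and the host has $\lambda_c$ copies of every arc in colour $c$. The two listed assumptions say that the pattern is canonical, and the lattice condition is divisibility. Extendability holds because the host is complete in every colour. Regularity holds because the constant weight $\kappa/(v-t)_{q-t}$ on all injections $[q]\to[v]$ is an exact fractional decomposition.

**Lemma 8.** Fix $q>k$ and an action of $\Gamma=S_k$ on $[q]$ that is natural on $[k]$ and free on $[q]\setminus[k]$. For all large admissible $v$, there are injections $\phi_1,\dots,\phi_b:[q]\to[v]$ such that

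1. the sets $\phi_s([k])$ form an $S(t,k,v)$;
2. $\phi_s\gamma$ is $t$-wise uniform when $(s,\gamma)$ is uniform on $[b]\times\Gamma$.

*Proof.* For $t=1$ we have $k\mid v$. Number the points so that each $\Gamma$-orbit is an interval, and take $\phi_s(z)=z+sk\bmod v$. Every orbit has length divisible by $k$, which gives both claims.

Let $t\ge2$ and $0\le i\le t$. The $\Gamma$-orbit $O$ of an injection $[i]\to[q]$ has size $(k)_i$ if its image lies in $[k]$, and size $k!$ otherwise. In both cases,
$$
(k)_i\ \text{ divides }\ |O|. \tag{7}
$$

Use one colour $c$ for each $\Gamma$-orbit of $t$-subsets of $[q]$. Choose an injection $\theta_c$ with image in that orbit, and let $\mathcal F_c=\Gamma\theta_c$. Let $\Lambda_c$ be the group induced on $[t]$, through $\theta_c$, by the stabilizer of its image. The two assumptions of Theorem K hold. Take $\kappa=1/(k)_t$. By (7), each $\lambda_c$ is an integer.

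Fix $i$. Summing over all injections $\theta:[i]\to[q]$ gives $\sum_\theta\deg(\theta)_{c,\pi}=|\mathcal F_c|$. Also, $\deg$ is constant on $\Gamma$-orbits. The required vector is therefore
$$
\frac{(v-i)_{t-i}}{(k)_t}\sum_\theta\deg(\theta)
=\sum_O\frac{|O|}{(k)_i}\cdot\frac{\binom{v-i}{t-i}}{\binom{k-i}{t-i}}\,\deg(\theta_O),
$$
where $\theta_O$ represents $O$. Every coefficient is an integer, by (7) and admissibility.

Theorem K now gives injections $\phi_s$. Counting in any one colour shows that there are $(v)_t/(k)_t=b$ of them. The colour consisting of all injections $[t]\to[k]$ has $\lambda_c=1$, which proves claim 1.

Every injection $\theta:[t]\to[q]$ has the form $\gamma_0\theta_c\sigma$ with $\gamma_0\in\Gamma$ and $\sigma\in S_t$. As $\gamma$ varies, $\gamma\gamma_0\theta_c$ is uniform on $\mathcal F_c$. Hence $\phi_s\gamma\theta$ is uniform, which proves claim 2. ∎

## 6. Proof of Theorem 2(b) and (c)

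**Part (b).** By part (a), equality $\mathrm{des}=db$ forces a Steiner system, so $v$ must be admissible. It remains to construct designs.

Put $j_0=24t+1$ and $q=k+2j_0\,k!$. Identify $[q]\setminus[k]$ with $\Gamma\times[2j_0]$, where $\Gamma=S_k$ acts by left multiplication. Let $\Gamma$ act naturally on $[k]$ and trivially outside $[q]$. This embeds $\Gamma$ in $H$.

*A random injection.* Let $v'\le v$ be the largest admissible integer, and put $b'=\binom{v'}t/\binom kt\le b$. Every integer congruent to $k$ modulo $k!$ is admissible, so $v-v'<k!$. A uniform injection $[q]\to[v]$ has image in $[v']$ with probability
$$
p=(v')_q/(v)_q=1-O_k(1/v).
$$
On this event, replace it by the random injection $\phi_s\gamma$ given by Lemma 8 for $v'$. This does not change the joint distribution of any $t$ values. So the resulting injection $\phi$ is $t$-wise uniform.

We will construct a design $\chi$ satisfying
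$$
\operatorname{Tr}\chi=1,\qquad \chi\ge\frac p{b'}P\quad\text{for some projection }P\text{ of rank }b'. \tag{8}
$$
This gives $\operatorname{Tr}\chi^2\ge p^2/b'$, and therefore $\operatorname{esize}(\chi)\le db/p^2$. Since $p=1$ for admissible $v$, both assertions follow.

Put $n=v-k$. Tensoring $S^\nu$ with the sign representation transposes $\nu$ and does not change $A$ or its $S_v$-action. We may thus assume that the first row of $\nu$ is at least as long as its first column, so $\nu_1\ge\sqrt n$. Put $j=n-\nu_1$. Then $j\ge1$, because $\dim S^\nu>1$.

*Case 1: $j<j_0$.* The columns of $\nu$ of length at least two contain at most $2j$ boxes. Choose a tableau with entries $[v]\setminus[k]$ in which those boxes have entries in $R=\{\mathrm{id}\}\times[2j_0]$. Let $e\in S^\nu$ be its polytabloid.

The group $K_{[q]}$ fixes $e$, because it only permutes entries of columns of length one.

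For $\gamma\in\Gamma$, every tabloid occurring in $\gamma e$ has all its entries below the first row in $\gamma R$. The sets $\gamma R$ are disjoint and $j\ge1$. So the vectors $\gamma e$ have disjoint supports and are linearly independent. For any nonzero $y\in S^\mu$, the vector
$$
\sum_{\gamma\in\Gamma}\gamma y\otimes\gamma e
$$
is consequently nonzero. It is fixed by $\Gamma$, and also by $K_{[q]}$, which commutes with $\Gamma$. Let $u$ be its normalization.

By Lemma 5, $\chi=\mathbb E[\phi\cdot uu^*]$ is a design. Since $u$ is $\Gamma$-fixed, $(\phi_s\gamma)\cdot uu^*=\phi_s\cdot uu^*$. These $b'$ rank-one projections lie in distinct components. Their sum $P$ satisfies (8).

*Case 2: $j\ge j_0$.* The diagram $\nu$ contains a diagram with first row $\nu_1$ and exactly $j_0$ further boxes. That diagram has at least $\binom{\nu_1}{j_0}$ standard tableaux. To see this, start the first row with $1,\dots,j_0$, and choose any $j_0$ of the remaining $\nu_1$ numbers for the lower rows. The branching rule gives
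$$
d\ge\binom{\lceil\sqrt n\rceil}{j_0}=\Omega_k(v^{12t+1/2}).
$$

Each $H\cap K_C$ contains the symmetric group on some $n-t$ points outside $[k]$. By the branching rule, the restriction of $V$ to that group has at most $n^t\dim S^\mu$ irreducible summands. Its commutant thus has dimension at most $k!\,v^{2t}$. Summing over $C$ gives $\dim M\le k!\,v^{3t}$.

Hence $d\ge(\dim M)^4$ once $v$ is large in terms of $k$. Lemma 7 gives a balanced vector. Lemma 6 then gives a design satisfying (8), because $\rho_B\ge p/b'$ on each of the $b'$ blocks $\phi_s([k])$.

In both cases the thresholds depend only on $k$ and $t\le k$, and not on $\tau$. This proves (b).

**Part (c).** When $\dim S^\nu=1$, the group $H\cap K_C$ acts on $\operatorname{End}(V)$ through $\operatorname{Sym}([k]\setminus C)$. So $M$ is spanned by the terms with $C\subseteq[k]$, and the vector condition in (c) says precisely that $u$ is balanced.

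For sufficiency, apply Lemma 6 with $q=k$ to a uniformly random block of the Steiner system, listed in uniformly random order.

Conversely, let $P$ be a quantum Steiner system. After permuting the points, we may assume $P_{[k]}=uu^*$ for a unit vector $u$. Let $C\subseteq[k]$ have size $t$, and let $X_0\in\operatorname{End}(V)^{H\cap K_C}$. Put
$$
X=\sum_{g\in K_C/(H\cap K_C)}g\cdot X_0\in A^{K_C}.
$$
This element is supported on the $\binom vk/b$ sets $B$ containing $C$. Among these, only $[k]$ is a block of the Steiner system. Equation (2) for $P/b$ becomes $\langle u,X_0u\rangle=\operatorname{Tr}X_0/d$. So $u$ is balanced. ∎

## 7. Proof of Theorem 3

Here $d=v-k-1$, so Theorem 2 gives $\mathrm{Des}_2=\Theta(v^{t+1})$. We construct a feasible functional for Misawa's program, assuming $v-k\ge4$.

The module $A$ embeds in the permutation module on triples $(B,x,y)$ with $x,y\notin B$. Each $K_C$ has $O_k(1)$ orbits on these triples. Thus $r:=\dim L=O(v^t)$.

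Choose a self-adjoint basis $Y_1,\dots,Y_r$ of $L$ with $\langle Y_i,Y_j\rangle=N\delta_{ij}$. The sum $\sum_iY_i^2$ is independent of this choice, so it is $S_v$-invariant. Applying $h$ shows that it equals $r\cdot1$.

Let $Y=\sum_ig_iY_i$ with independent standard Gaussians $g_i$, and put $\eta=\mathbb E\|Y\|_{\rm op}^2$. With $D=d\binom vk$, the matrix Gaussian inequality [Tr, Theorem 4.1] gives
$$
\Pr(\|Y\|_{\rm op}\ge s)\le2De^{-s^2/(2r)}.
$$
Integrating, and using $\|Y\|_{\rm op}^2\ge h(Y^2)/N$, we get
$$
r\le\eta\le2r\log(2eD).
$$

Let $\Pi$ be the orthogonal projection onto $L$, and let $\operatorname{Tr}_A$ denote the trace of an operator on $A$. Define
$$
\Phi(w)=\operatorname{Tr}_A\bigl(w(\eta E_0+I-\Pi)\bigr).
$$
This functional is nonnegative on every $K_i^+$ and vanishes on $U_i$ for $i\in T$. It is a real combination of functionals $\langle x,wx\rangle$ with $x=x^*$, so it respects both involutions. Its objective value is
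$$
\frac{\Phi(J)}{\Phi(I)}=\frac{N(\eta+1)}{\eta+N-r}\le\eta+1=O(v^t\log v).
$$

It remains to show that $\Phi(w)\ge0$ for $w\in R_a^+$. With $x_\pm=\|Y\|_{\rm op}1\pm Y\ge0$, we have
$$
\Phi(w)=\operatorname{Tr}_Aw+\frac1{2N}\,\mathbb E\bigl[\langle x_+,wx_-\rangle+\langle x_-,wx_+\rangle\bigr].
$$
So it suffices to prove
$$
\operatorname{Tr}_Aw\ge0,\qquad \langle x,wy\rangle+\langle y,wx\rangle\ge0\quad(x,y\ge0). \tag{9}
$$

By (4), $(W,\bullet)\cong(A\otimes A^{\rm op})^{S_v}$. The projection $\sum_B1_B\otimes1_B$ is invariant and central. Hence $V_a$ is supported either on pairs $(B,B)$ or on pairs $(B,B')$ with $B\ne B'$.

*Diagonal pairs.* This part of the algebra is $\operatorname{End}_H(V\otimes V^*)$. It is commutative, because the tensor square of the standard representation is multiplicity-free. Thus $w=cz_a$ for a real $c$. Since $\langle1,z_a1\rangle=(h\otimes h)(\widehat{z_a})>0$, we have $c\ge0$.

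The second inequality in (9) now follows from (5). The first follows from $\operatorname{Tr}_Az_a=\langle1,(z_a\bullet I)1\rangle$ and $z_a\bullet I\in\{0,I\}$.

*Off-diagonal pairs.* Here $\operatorname{Tr}_Aw=0$. For $B\ne B'$, testing $w$ on the positive element $x_B+y_{B'}$ gives
$$
\langle x_B,wy_{B'}\rangle+\langle y_{B'},wx_B\rangle\ge0.
$$
Summing over ordered pairs proves (9). ∎

## 8. Proof of Theorem 4

**(a)** We extend Misawa's use of affine symmetry. Take $G=\mathrm{AGL}_1(\mathbb F_v)$ if $v$ is a prime power. For $v=6$, take $G=\mathrm{PSL}_2(\mathbb F_5)$ acting on the projective line. In each case $G$ is 2-transitive, and $G\cap H$ is abelian, of order 2 or 4 respectively.

Choose an orthonormal basis $u_1,\dots,u_d$ of $V$ consisting of common eigenvectors of $G\cap H$. Put
$$
P_i=\sum_{g\in G/(G\cap H)}g\cdot u_iu_i^*.
$$
Each $P_i$ is a projection of rank one in every component. It is a design by Lemma 5, with $q=v$ and $\phi$ uniform on $G$. The $P_i$ are mutually orthogonal and sum to $1$.

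**(b)** By Theorem 2(a), it suffices to construct a quantum Steiner system. Part (a) covers $v=6$. For $v\ne2,3,6$, there is a Latin square $([v],\circ)$ orthogonal to its transpose [BCH]. Its diagonal entries are distinct, so after renaming symbols we may assume $x\circ x=x$.

Consider the quadruples
$$
\phi_{xy}=(x,\ y,\ x\circ y,\ y\circ x).
$$
Any two coordinates determine $(x,y)$, and $\phi_{xx}$ is constant. Hence $\phi_{xy}$ is injective for $x\ne y$. A uniformly random ordered pair $x\ne y$ gives a 2-wise uniform injection $[4]\to[v]$.

Realize $V$ as the sum-zero vectors on $\{3,\dots,v\}$, with coordinate vectors $\delta_i$. Take $u=(\delta_3-\delta_4)/\sqrt2$. It is fixed by $K_{[4]}$ and negated by $(12)(34)$. Therefore $\phi_{xy}\cdot uu^*=\phi_{yx}\cdot uu^*$.

By Lemma 5, $\sum_{x<y}\phi_{xy}\cdot uu^*$ is a design. It is a projection of rank one in every component, and so is a quantum Steiner system. ∎

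**What remains open.** The threshold $v_0$ in Theorem 2(b) is not explicit. For inadmissible $v$, that theorem determines the minimum only up to a factor $1+O(1/v)$. When the criterion in Theorem 2(c) fails, we do not determine the minimum.
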